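\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arccot}{arccot}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Bell}{\boldsymbol{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}

\begin{document}
\title{Sharp lifting inequalities in $\BMO$\\ and the rotation of chord-arc curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
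Let $u$ be a unimodular function whose quadratic $\BMO$-norm is less than one. Then $K=(1-\|u\|_{\BMO}^2)^{-1/2}$ is the chord-arc constant of the curve with tangent vector $u$. We prove that the natural branch $\theta$ of $\arg u$ satisfies
$$
\|\theta\|_{\BMO}\le\sqrt{2K(K-1)},
$$
and that this bound is exact for every $K$. This is the sharp form of theorems of Coifman--Meyer and David. The best constants in the $L^p$ and exponential estimates for $\theta$ are found as well. The proof uses a Bellman function defined on the universal cover of an annulus. The case of an interval comes first. The same constants are then shown to be optimal on the circle, on the line, and, for Garsia-type norms, in every dimension.
\end{abstract}

\section{Introduction}

This paper deals with the following problem: a function $u$ with $|u|=1$ is written as $u=e^{i\theta}$, and one looks for the smallest function $F$ such that
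\begin{equation}\label{problem}
\|\theta\|_{\BMO}\le F\big(\|u\|_{\BMO}\big).
\end{equation}
Coifman and Meyer~\cite{CM} proved that \eqref{problem} holds with a linear $F$ when $\|u\|_{\BMO}$ is small enough. Brezis and Nirenberg~\cite[Theorem~4]{BN} extended this to manifolds. Without a restriction on $\|u\|_{\BMO}$, the continuous argument of a continuous function admits no estimate of this kind; see \cite{BBM} and~\cite{N}, where stronger quantities are put on the right-hand side. The geometric counterpart of~\eqref{problem} is the theorem of David~\cite{D} that the tangent angle of every chord-arc curve belongs to $\BMO$. It underlies the $\BMO$ parametrization of such curves, see~\cite{WM}.

The optimal lifting estimate is known for functions of bounded variation~\cite{DI} and, up to constant factors, for Sobolev spaces~\cite{MM}. As far as we know, it has not been found for $\BMO$. We find it here.

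Sharp constants depend on the norm, so we fix one. We write $\av{\vf}{J}=\frac1{|J|}\int_J\vf$ and put
\begin{equation}\label{norm}
\|\vf\|_{\BMO^p}=\sup_J\,\inf_{c}\,\av{|\vf-c|^p}{J}^{1/p},\quad p\ge1,\qquad\qquad \|\vf\|_{\BMO}=\|\vf\|_{\BMO^2},
\end{equation}
where $J$ runs over the compact subintervals of the domain of $\vf$. This domain is a bounded interval $I$, the line $\R$, or the circle $\T=\R/\Z$. Functions on $\T$ are treated as periodic functions on $\R$, so that intervals of any length are allowed. If $|u|=1$, then $\av{|u-\av uJ|^2}{J}=1-|\av uJ|^2$, and therefore
\begin{equation}\label{K}
K(u):=\sup_J\frac1{|\av uJ|}=\big(1-\|u\|_{\BMO}^2\big)^{-1/2}.
\end{equation}
This is the supremum of the ratio of arc to chord on the curve $\gamma$ with $\gamma'=u$.

We must also fix a branch of the argument. If $K(u)<\infty$, the averages $\av uJ$ have an argument $\Theta_J$ that depends continuously on $J$. It is the direction of the chord of $\gamma$ over $J$. The \emph{canonical argument} of $u$ is the limit $\theta(x)$ of $\Theta_J$ as $J$ shrinks to $x$; the details are in Subsection~\ref{canon}. It is unique up to an additive constant from $2\pi\Z$. For continuous $u$ it is the continuous argument. Below $\theta$ always denotes this branch.

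Our main results are as follows.

\begin{Th}\label{main}
Let $u$ be a unimodular function on $I$ with $\|u\|_{\BMO}<1$, and let $K=K(u)$. Then
\begin{equation}\label{mainineq}
\arccos\frac1K\le\|\theta\|_{\BMO}\le\sqrt{2K(K-1)}.
\end{equation}
For every $K\ge1$ both bounds are attained.
\end{Th}

\begin{Rem}
The lower bound is attained by a corner. One might expect the upper bound to come from the logarithmic spiral $u(t)=t^{i\alpha}$, $0<t<1$, but this curve gives only $\sqrt{K^2-1}$. Our extremal curve is a straight segment continued at its ends by two mirror-symmetric logarithmic spirals.
\end{Rem}

For moderate values of the norm the choice of the branch costs nothing.

\begin{Cor}\label{lifting}
If $\|u\|_{\BMO}\le\frac45$, then $\theta$ has the least $\BMO$-norm among all real functions $\vf$ with $e^{i\vf}=u$. In this range the upper bound in~\eqref{mainineq} thus remains sharp when arbitrary liftings are allowed.
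\end{Cor}

Some restriction is necessary in this corollary, since the branch with values in $(-\pi,\pi]$ has norm at most $\pi$. We do not study the least norm of an arbitrary lifting outside this range. The following two theorems hold for all $K$.

\begin{Th}\label{Lp}
Let $u$ be a unimodular function on $I$ with $K(u)\le K$, where $K>1$, and let $p\ge1$. Then
\begin{equation}\label{Lpineq}
\|\theta\|_{\BMO^p}\le C(p,K),
\end{equation}
where the constant $C(p,K)$ is given in Section~\textup{\ref{const}}. This constant is the best possible.
\end{Th}

\begin{Rem}\label{explicit}
The constant is implicit only for $1<p<2$. Otherwise
$$
C(p,K)^p=\begin{cases}
\arccos\frac1K,&p=1,\ K\le\sqrt2,\\[2pt]
\arcsin\frac1K+\sqrt{K^2-1}-1,&p=1,\ K\ge\sqrt2,\\[2pt]
\Gamma(p+1)\,K(K-1)(K^2-1)^{\frac p2-1},&p\ge2.
\end{cases}
$$
For $p\ge2$ we also obtain a sharp estimate by the excess of the arc over the chord:
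\begin{equation}\label{excess}
\int_J|\theta-\Theta_J|^p\le\Gamma(p+1)\,K^2(K^2-1)^{\frac p2-1}\Big(|J|-\Big|\int_Ju\Big|\Big).
\end{equation}
\end{Rem}

\begin{Th}\label{Exp}
Let $u$ and $K$ be as in Theorem~\textup{\ref{Lp}}, and let $0<b<(K^2-1)^{-1/2}$. Put $\omega=\arccos\frac1K$ and $\beta=\arccot b$. Then for every interval $J$ we have the sharp inequality
\begin{equation}\label{Expineq}
\av{e^{b|\theta-\Theta_J|}}{J}\le
\begin{cases}
e^{b\omega},&\beta\ge2\omega,\\[4pt]
\dfrac{e^{b(\beta-\omega)}}{(1+\cos\beta)\big(1-b\sqrt{K^2-1}\,\big)},&\beta\le2\omega.
\end{cases}
\end{equation}
For $b=(K^2-1)^{-1/2}$ the left-hand side may be infinite.
\end{Th}

These constants do not depend on the domain.

\begin{Th}\label{circle}
The upper bounds \eqref{mainineq}, \eqref{Lpineq}, and~\eqref{Expineq} hold for unimodular functions with $K(u)\le K$ on $\T$ and on $\R$. They are sharp in both cases.
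\end{Th}

In higher dimensions we use Garsia-type norms. Let $k_t$ be the Poisson kernel or the heat kernel on $\R^n$. Replace the averages $\av\vf J$ in \eqref{norm} and~\eqref{K} by the values $(k_t*\vf)(y)$, where $y\in\R^n$ and $t>0$. The role of $\Theta_J$ passes to a continuous argument $\Theta(y,t)$ of $(k_t*u)(y)$, and $\theta(y)=\lim_{t\to0}\Theta(y,t)$.

\begin{Th}\label{multi}
With these conventions, the upper bounds \eqref{mainineq}, \eqref{Lpineq}, and~\eqref{Expineq} hold for unimodular functions with $K(u)\le K$ on $\R^n$. They are sharp for both kernels and every $n$.
\end{Th}

The proofs use the Bellman function method; see the book~\cite{VV} for an introduction. For real-valued $\BMO$ it was developed in \cite{SV1}, \cite{SV2}, and~\cite{IOSVZ}, and for more general planar domains in~\cite{ISVZ}. From these works we take the scheme of splitting intervals and the construction of candidates from chords, tangents, and linearity domains. As $K\to1$, our constants for $p\ge2$ reduce to those of~\cite{SV2}.

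The closest setting is that of Stolyarov and Zatitskiy~\cite{SZ2}. They describe circle-valued $\BMO$ by an annulus and treat functionals $\av{f(u)}{I}$. The argument is not a function of the value of $u$, so we have to pass to the universal cover of the annulus. The usual splitting lemma does not control the sheet on which an average lies. Lemma~\ref{split}, proved by a continuation argument, supplies this control.

\section{Optimization problem}

Fix $K>1$ and put
$$
\delta=\frac1K=\cos\omega,\qquad\alpha=\sqrt{K^2-1}=\tan\omega,\qquad0<\omega<\frac\pi2.
$$
The universal cover of the annulus $\delta\le|z|\le1$ is
$$
\Omega_\delta=\big\{\zeta=(\rho,\psi)\colon\ \delta\le\rho\le1,\ \psi\in\R\big\}.
$$
The projection $z=\rho e^{i\psi}$ serves as a local coordinate. A \emph{segment} in $\Omega_\delta$ is a continuous lift of a straight line segment. A function on $\Omega_\delta$ is called \emph{locally concave} if it is concave along every segment contained in $\{\rho>\delta\}$.

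\subsection{The canonical argument}\label{canon}

Let $|u|=1$ and $K(u)\le K$. The subintervals $J=[a,b]$, $a<b$, form a convex subset of the $(a,b)$-plane. The function $J\mapsto\av uJ$ is continuous and does not vanish there. Hence it has a continuous argument $\Theta_J$, unique up to a constant from $2\pi\Z$. We regard the choice of $\Theta$ as part of the data, and put
$$
\zeta_J=\big(|\av uJ|,\Theta_J\big)\in\Omega_\delta.
$$
Let $x$ be a Lebesgue point of $u$. The intervals $J\ni x$ with $|J|<\eps$ form a connected set, on which $\av uJ$ is close to $u(x)$ if $\eps$ is small. Therefore, there is a number $\theta(x)$ such that
\begin{equation}\label{limit}
\zeta_J\to\big(1,\theta(x)\big)\quad\text{as }J\ni x,\ |J|\to0,\qquad\qquad e^{i\theta(x)}=u(x).
\end{equation}
This defines the canonical argument almost everywhere. The same reasoning shows that $\theta$ is continuous on every open interval where $u$ is.

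\subsection{The Bellman function}

A continuous function $h\colon[0,\infty)\to[0,\infty)$ will be called \emph{admissible} if
\begin{enumerate}
\item[(a)] $h\in C^3(0,\infty)$ and $h'>0$ on $(0,\infty)$;
\item[(b)] for some $t_0\ge0$ we have $h'+h'''\le0$ on $(0,t_0)$ and $h'+h'''\ge0$ on $(t_0,\infty)$;
\item[(c)] $h$, $h'$, $h''$, and $h'''$ are $O(e^{bt})$ as $t\to\infty$ for some $b<1/\alpha$.
\end{enumerate}
The examples we need are $t^p$ with $p\ge1$ and $e^{bt}$ with $0<b<1/\alpha$. For admissible $h$ define
$$
\Bell_\delta(\zeta)=\sup\big\{\av{h(|\theta|)}{I}\colon\ |u|=1,\ K(u)\le K,\ \zeta_I=\zeta\big\}.
$$
This function does not depend on $I$. Rotating the curve, we can always achieve $\Theta_I=0$, so only the values at $\psi=0$ matter to us. To write them down, introduce
\begin{equation}\label{mk}
m(v)=\int_0^\infty h(v+\alpha s)e^{-s}\,ds,\quad v\ge0;\qquad
\kappa(v)=\frac{m(v)-h(v)}{\sin\omega\,\sin(v+\omega)},\quad0\le v<\pi-\omega,
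\end{equation}
and
\begin{equation}\label{Phi}
\Phi_\delta(\rho)=\max_{0\le v\le\arccos\rho}\Big[h(v)+\kappa(v)(\cos v-\rho)\Big],\qquad\delta\le\rho\le1.
\end{equation}
Since $\kappa>0$, the function $\Phi_\delta$ does not increase. By~(c), $h$ remains admissible when $\delta$ is changed slightly, and $\Phi_\delta(\rho)$ is continuous in $(\delta,\rho)$.

\begin{Th}\label{BellTh}
For admissible $h$ and $\delta\le\rho\le1$ we have $\Bell_\delta(\rho,0)=\Phi_\delta(\rho)$, and the supremum is attained.
\end{Th}

The proof is completed in Section~\ref{proofsec}.

\subsection{Splitting and majorization}

Concavity can be applied to a splitting $J=J_-\cup J_+$ only when $\zeta_{J_-}$, $\zeta_J$, and $\zeta_{J_+}$ lie on one segment of the cover. This cannot be read off from their projections. For instance, let $u(t)=t^{i\alpha}$ with $\alpha=2\pi/\log2$. The averages over $[0,1]$ and over its two halves coincide, but $\Theta_{[0,1/2]}=\Theta_{[0,1]}-2\pi$.

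We will use the following case of Browder's theorem~\cite{Br}. If $f\colon[s_0,1]\times[0,1]\to[0,1]$ is continuous, then the set $\{(s,\tau)\colon f(s,\tau)=\tau\}$ has a connected subset that meets both sides $s=s_0$ and $s=1$.

\begin{Le}\label{split}
Let $K(u)\le K$, $0<\delta'<\delta$, and $c=\frac12(\delta-\delta')$. Every interval $J$ can be split into two intervals $J_\pm$ such that $|J_\pm|\ge c|J|$ and $\zeta_{J_\pm}$ are the endpoints of a segment that contains $\zeta_J$ and lies in $\{\rho>\delta'\}$.
\end{Le}

\begin{proof}
Take a Lebesgue point $x\in J$ and put $J^s=x+s(J-x)$ for $s_0\le s\le1$. Choose $s_0>0$ so small that $|\av u{J'}-u(x)|<\frac12$ for all intervals $J'\subset J^{s_0}$ with $|J'|\ge c|J^{s_0}|$. These intervals form a connected set, so the values of $\Theta$ on them differ by at most $\frac\pi3$.

For $0\le\tau\le1$ cut $J^s$ into a left part $J_-^{s,\tau}$ of length $\tau|J^s|$ and a right part $J_+^{s,\tau}$. Put
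$$
X_\pm(s,\tau)=\frac1{|J^s|}\Re\Big(e^{-i\Theta_{J^s}}\int_{J_\pm^{s,\tau}}u\Big),\qquad\rho_s=|\av u{J^s}|=X_-+X_+,
$$
and consider the continuous function
$$
D(s,\tau)=X_-(s,\tau)-\delta'\tau-\tfrac12(\rho_s-\delta').
$$
We have $D(s,0)<0<D(s,1)$. Browder's theorem, applied to $f=\max(0,\min(1,\tau-D))$, gives a connected set $Z$ of zeros of $D$ that meets both $s=s_0$ and $s=1$. On $Z$ we have
$$
\tau\ge X_-\ge\delta'\tau+c,\qquad1-\tau\ge X_+\ge\delta'(1-\tau)+c.
$$
Consequently, on $Z$,
\begin{equation}\label{cap}
c\le\tau\le1-c\qquad\text{and}\qquad|\av u{J_\pm^{s,\tau}}|\cos\big(\Theta_{J_\pm^{s,\tau}}-\Theta_{J^s}\big)>\delta'.
\end{equation}
The two differences $\Theta_{J_\pm^{s,\tau}}-\Theta_{J^s}$ are thus continuous on $Z$ and omit the values $\pm\frac\pi2$. They belong to $(-\frac\pi2,\frac\pi2)$ when $s=s_0$, and hence on the whole of $Z$.

Take $(1,\tau)\in Z$ and $J_\pm=J_\pm^{1,\tau}$. By~\eqref{cap}, the points $\zeta_{J_\pm}$ and $\zeta_J$ belong to the set
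$$
\big\{(\rho,\psi)\colon\ \rho\le1,\ |\psi-\Theta_J|<\tfrac\pi2,\ \rho\cos(\psi-\Theta_J)>\delta'\big\}.
$$
This set projects homeomorphically onto a convex set, and $\av uJ$ is a convex combination of $\av u{J_\pm}$. The lemma follows.
\end{proof}

\begin{Prop}\label{major}
Let $0<\delta'<\delta$. Suppose that $G$ is continuous, non-negative, and locally concave on $\Omega_{\delta'}$, and that $G(1,\psi)=h(|\psi|)$. Then $\Bell_\delta\le G$ on $\Omega_\delta$.
\end{Prop}

\begin{proof}
Let $K(u)\le K$. Repeated use of Lemma~\ref{split} produces partitions $\mathcal D_n$ of $I$ into intervals of length at most $(1-c)^n|I|$. By local concavity,
$$
G(\zeta_I)\ge\sum_{J\in\mathcal D_n}\frac{|J|}{|I|}\,G(\zeta_J).
$$
By~\eqref{limit}, the step functions equal to $G(\zeta_J)$ on $J\in\mathcal D_n$ converge to $h(|\theta|)$ almost everywhere. Fatou's lemma gives $G(\zeta_I)\ge\av{h(|\theta|)}I$.
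\end{proof}

\section{Foliation}

For $v\in\R$ put $W(v)=\delta e^{i(v+\omega)}$. The same symbol will stand for the point $(\delta,v+\omega)$ of $\Omega_\delta$. Let $S(v)$ be the segment from $(1,v)$ to $W(v)$. It is tangent to the inner circle at $W(v)$. In the affine coordinates $\xi=\xi(z,v)$, $\eta=\eta(z,v)$ defined by
\begin{equation}\label{coord}
\frac z{W(v)}=\xi+i\eta,\qquad\text{so that}\qquad\partial_v\xi=\eta,\quad\partial_v\eta=-\xi,
\end{equation}
this segment is given by $\xi=1$, $-\alpha\le\eta\le0$. The value $\eta=-\alpha$ corresponds to $z=e^{iv}$. Every point $\zeta\in\Omega_\delta$ lies on exactly one segment $S(v)$, the one with
$$
v=v(\zeta)=\psi+\arccos\frac\delta\rho-\omega.
$$
Note that $v(\zeta)\le\psi$, with equality only for $\rho=1$.

The foliation depends on a number $v_*\in[0,\pi-\omega)$ to be chosen in Subsection~\ref{vstar}. Put
$$
\Xi_+=\{\zeta\colon v(\zeta)\ge v_*\},\qquad\Xi_-=\{(\rho,\psi)\colon(\rho,-\psi)\in\Xi_+\},
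$$
and let $\Xi_0$ be the closure of the remaining part of $\Omega_\delta$. The domains $\Xi_\pm$ are disjoint, except for the common point $(1,0)$ when $v_*=0$. The domain $\Xi_0$ lies between $S(v_*)$ and its mirror image. It contains all points $(\rho,0)$, and it meets the boundary $\rho=1$ along the arc $|\psi|\le v_*$.

Our candidate will be linear along the tangents $S(v)$ in $\Xi_+$, along their mirror images in $\Xi_-$, and along the lines $\Re z=\mathrm{const}$ in $\Xi_0$.

\section{Construction of a Bellman candidate}\label{cand}

\subsection{The candidate in the domains $\Xi_\pm$}

The function $m$ from~\eqref{mk} belongs to $C^1[0,\infty)\cap C^3(0,\infty)$ and satisfies
\begin{equation}\label{ode}
m-\alpha m'=h,\qquad m'>0.
\end{equation}
Put $q=m'+m'''$. For $v>0$ consider the affine function
\begin{equation}\label{L}
L_v(z)=m(v)+m''(v)(1-\xi)+m'(v)\,\eta.
\end{equation}
Relations \eqref{coord} and~\eqref{ode} give
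\begin{equation}\label{dL}
L_v(e^{iv})=h(v),\qquad\partial_vL_v(z)=q(v)(1-\xi).
\end{equation}
On $S(v)$ we have $L_v=m(v)+m'(v)\eta$, and this expression also makes sense for $v=0$. We set
$$
B(\zeta)=L_{v(\zeta)}(z)\quad\text{in }\Xi_+,\qquad\qquad B(\rho,\psi)=B(\rho,-\psi)\quad\text{in }\Xi_-.
$$

\subsection{The choice of $v_*$}\label{vstar}

We want $L_{v_*}$ to depend on $\Re z$ only. This is governed by the function
\begin{equation}\label{N}
N(v)=m''(v)\sin(v+\omega)-m'(v)\cos(v+\omega)=\frac{m'(v)\sin v-\delta h'(v)\sin(v+\omega)}{\sin\omega}.
\end{equation}
The second form follows from $\alpha m''=m'-h'$. The first form and~\eqref{ode} give
\begin{equation}\label{dN}
N'(v)=q(v)\sin(v+\omega),\qquad\kappa(v)=\frac{m'(v)}{\delta\sin(v+\omega)},\qquad\kappa'(v)=\frac{N(v)}{\delta\sin^2(v+\omega)}.
\end{equation}

\begin{Le}\label{signs}
There exists $v_*\in[0,\pi-\omega)$ such that $N\le0$ on $(0,v_*)$, $N>0$ on $(v_*,\pi-\omega]$, and $q\ge0$ on $(v_*,\infty)$. The function $m''$ is continuous on $[v_*,\infty)$, and $N(v_*)=0$.
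\end{Le}

\begin{proof}
We have
$$
e^{-v/\alpha}q(v)=\frac1\alpha\int_v^\infty\big(h'(t)+h'''(t)\big)e^{-t/\alpha}\,dt.
$$
By~(b), this function does not decrease on $(0,t_0)$ and is non-negative on $(t_0,\infty)$. So there is $v_0\ge0$ such that $q<0$ on $(0,v_0)$ and $q\ge0$ on $(v_0,\infty)$. By~\eqref{dN}, within $(0,\pi-\omega]$ the function $N$ decreases to the left of $v_0$ and does not decrease to the right of it. By~\eqref{N},
$$
\limsup_{v\to0+}N(v)\le0,\qquad N(\pi-\omega)=m'(\pi-\omega)>0.
$$
Hence $v_*=\inf\{v>0\colon N(v)>0\}$ satisfies $v_0\le v_*<\pi-\omega$ and has the stated sign properties.

The last assertion is clear if $v_*>0$. If $v_*=0$, then the inequality $N>0$ and~\eqref{N} force $h'(0+)=0$. Thus $m''=(m'-h')/\alpha$ extends continuously to zero, and $N(0)=0$.
\end{proof}

Write $\kappa_*=\kappa(v_*)$. The equality $N(v_*)=0$ means that
\begin{equation}\label{atstar}
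m'(v_*)=\kappa_*\delta\sin(v_*+\omega),\qquad m''(v_*)=\kappa_*\delta\cos(v_*+\omega).
\end{equation}
Substituting this into \eqref{L} and using~\eqref{dL}, we obtain
\begin{equation}\label{Lstar}
L_{v_*}(z)=m(v_*)+m''(v_*)-\kappa_*\Re z=h(v_*)+\kappa_*(\cos v_*-\Re z).
\end{equation}

\subsection{The candidate in the domain $\Xi_0$}

In $\Xi_0$ we set $B(\zeta)=g(\Re z)$, where
\begin{equation}\label{g}
g(x)=\begin{cases}
h(\arccos x),&\cos v_*\le x\le1,\\
h(v_*)+\kappa_*(\cos v_*-x),&x\le\cos v_*.
\end{cases}
\end{equation}
The identity
\begin{equation}\label{trig}
\cos v-\delta\cos(v+\omega)=\sin\omega\,\sin(v+\omega)
\end{equation}
shows that $\Re z<\cos v_*$ on $S(v_*)$, apart from the endpoint $(1,v_*)$. By~\eqref{Lstar}, the two definitions of $B$ agree on $S(v_*)$, and by symmetry they agree on its mirror image. Thus $B=B_\delta$ is continuous on $\Omega_\delta$, and $B(1,\psi)=h(|\psi|)$.

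\section{Properties of the Bellman candidate}

\begin{Th}\label{props}
The function $B$ is non-negative and locally concave on $\Omega_\delta$, and $B(\rho,0)=g(\rho)=\Phi_\delta(\rho)$.
\end{Th}

We begin with the central domain.

\begin{Le}\label{gconc}
The function $g$ is concave, and it is $C^1$-smooth for $x<1$.
\end{Le}

\begin{proof}
If $v_*=0$, then $g$ is affine. Let $v_*>0$. By~\eqref{ode}, $h'=m'-\alpha m''$ and $h''=m''+\alpha m'-\alpha q$. Together with~\eqref{atstar} this yields
\begin{equation}\label{hstar}
h'(v_*)=\kappa_*\sin v_*,\qquad h''(v_*)=\kappa_*\cos v_*-\alpha q(v_*).
\end{equation}
For $0<v<v_*$ we have
$$
g'(\cos v)=-\frac{h'(v)}{\sin v},\qquad g''(\cos v)=\frac{N_0(v)}{\sin^3v},\qquad\text{where}\quad N_0(v)=h''(v)\sin v-h'(v)\cos v.
$$
The first relation in~\eqref{hstar} gives the continuity of $g'$. It remains to prove that $N_0\le0$ on $(0,v_*)$.

By~\eqref{hstar} and Lemma~\ref{signs}, $N_0(v_*)=-\alpha q(v_*)\sin v_*\le0$. Since $N_0'=(h'+h''')\sin v$, condition~(b) shows that on $(0,v_*]$ the function $N_0$ is first non-increasing and then non-decreasing. If it were positive somewhere on $(0,v_*)$, it would therefore exceed a positive constant near zero. Then the relation $(h'/\sin v)'=N_0/\sin^2v$ would imply $h'(v)/\sin v\to-\infty$ as $v\to0+$. This contradicts~(a).
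\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{props}}]
Let $\zeta$ be an interior point of $\Xi_+$. Since $\xi(z,v(\zeta))=1$, formula~\eqref{dL} gives
\begin{equation}\label{grad}
\nabla B(\zeta)=\nabla L_v\big|_{v=v(\zeta)},
\end{equation}
where gradients are taken with respect to $z$. Differentiating the identity $\xi(z,v(\zeta))=1$, we get $\nabla v=-\nabla\xi/\eta$. By~\eqref{dL}, $\partial_v\nabla L_v=-q(v)\nabla\xi$. Hence the Hessian of $B$ equals
$$
\frac{q(v)}{\eta}\,\nabla\xi\otimes\nabla\xi.
$$
It is negative semidefinite, because $q\ge0$ and $\eta<0$. So $B$ is locally concave inside $\Xi_\pm$. By Lemma~\ref{gconc}, the same is true inside $\Xi_0$.

By \eqref{grad} and~\eqref{Lstar}, the gradient of $B$ is continuous across $S(v_*)$ and across its mirror image. Thus $B$ is $C^1$-smooth for $\delta<\rho<1$. A segment in $\{\rho>\delta\}$ either meets each of these two dividing segments at most once, or lies in one of them, where $B$ is linear. In both cases $B$ is concave along it.

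Every point with $\delta<\rho<1$ is the midpoint of a segment in $\{\rho>\delta\}$ whose endpoints lie on the boundary $\rho=1$. Since $h\ge0$, we get $B\ge0$.

Finally, $B(\rho,0)=g(\rho)$, because $(\rho,0)\in\Xi_0$. Formulas \eqref{N} and~\eqref{dN} give $h'-\kappa\sin v=-\kappa'\sin\omega\sin(v+\omega)$. Using~\eqref{trig}, we obtain
$$
\frac d{dv}\Big[h(v)+\kappa(v)(\cos v-\rho)\Big]=\kappa'(v)\big(\delta\cos(v+\omega)-\rho\big).
$$
The last factor is negative, and $\kappa'$ has the sign of $N$. So the maximum in~\eqref{Phi} is attained at $v=\min(v_*,\arccos\rho)$, and it equals $g(\rho)$.
\end{proof}

\section{Optimizers}

Fix $\rho\in[\delta,1]$ and $0\le v\le\arccos\rho$. Put
\begin{equation}\label{a}
a=\frac{\cos v-\rho}{\sin\omega\,\sin(v+\omega)}.
\end{equation}
By~\eqref{trig}, $0\le a<1$ and
\begin{equation}\label{realpart}
\Re\big((1-a)e^{iv}+aW(v)\big)=\rho.
\end{equation}
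On $I=[-1,1]$ consider the odd function $\vf$ given for $t>0$ by
\begin{equation}\label{opt}
\vf(t)=\begin{cases}
v,&0<t\le1-a,\\
v+\alpha\log\dfrac a{1-t},&1-a<t<1.
\end{cases}
\end{equation}

\begin{Le}\label{optle}
The function $u=e^{i\vf}$ satisfies $K(u)\le K$ and $\av uI=\rho$. With the normalization $\Theta_I=0$, its canonical argument is $\vf$. Moreover,
$$
\av{h(|\vf|)}I=(1-a)h(v)+am(v)=h(v)+\kappa(v)(\cos v-\rho).
$$
\end{Le}

\begin{proof}
The last formula follows by a change of variable. Since $\int_0^\infty e^{i\alpha s-s}ds=\delta e^{i\omega}$, we have
$$
\av u{[t,1]}=\delta e^{i\omega}u(t),\qquad1-a\le t<1.
$$
For $0<t<1-a$ we have $u(t)=e^{iv}$, and $\av u{[t,1]}$ lies on the segment $[e^{iv},W(v)]$. Likewise, $\av u{[0,1]}=(1-a)e^{iv}+aW(v)$. Together with \eqref{realpart} and the relation $u(-t)=\overline{u(t)}$, this gives $\av uI=\rho$.

Put $\gamma(t)=\int_0^tu$ and $R(t)=|\gamma(1)-\gamma(t)|$. For $0<t<1$ we have just seen that the angle between $u(t)$ and $\gamma(1)-\gamma(t)$ is at most $\omega$. Hence $-R'\ge\delta$, and
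$$
|\gamma(t)-\gamma(s)|\ge R(s)-R(t)\ge\delta(t-s),\qquad0\le s<t\le1.
$$
The left half of $I$ is symmetric. To treat the intervals containing zero, we check that
$$
\Re\gamma(t)\ge\delta t,\qquad0\le t\le1.
$$
For $t\le1-a$ this holds because $\cos v\ge\delta$. For $t\ge1-a$ we have $\Re\gamma(t)\ge\Re\gamma(1)-R(t)=\rho-\delta(1-t)\ge\delta t$. By symmetry, $\Re\av uJ\ge\delta$ for all $J\ni0$. Thus $K(u)\le K$.

The intervals containing zero form a connected set, so $|\Theta_J|<\frac\pi2$ for all of them. Therefore, $\Theta_J=v$ for $J=[0,1-a]$, and then for all its subintervals. So $\theta=\vf$ on $(0,1-a)$. Both functions are continuous arguments of $u$ on $(0,1)$, hence they coincide there. The same applies to $(-1,0)$.
\end{proof}

\section{Proof of Theorem~\ref{BellTh}}\label{proofsec}

Take $\delta'<\delta$ close to $\delta$ and construct the candidate $B_{\delta'}$ on $\Omega_{\delta'}$. By Theorem~\ref{props} and Proposition~\ref{major},
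$$
\Bell_\delta(\rho,0)\le B_{\delta'}(\rho,0)=\Phi_{\delta'}(\rho).
$$
Letting $\delta'\to\delta$, we get $\Bell_\delta(\rho,0)\le\Phi_\delta(\rho)$. Lemma~\ref{optle}, applied with the maximizing $v$ from~\eqref{Phi}, provides a function for which equality holds. \qed

\section{Computation of the constants}\label{const}

Let $K(u)\le K$. We apply Theorem~\ref{BellTh} to the function $e^{-i\Theta_J}u$ on $J$ and obtain
\begin{equation}\label{general}
\av{h(|\theta-\Theta_J|)}J\le\Phi_\delta\big(|\av uJ|\big)\le\Phi_\delta(\delta).
\end{equation}
Both inequalities become equalities for $J=I$ and a suitable optimizer~\eqref{opt} with $\rho=\delta$; for this function $K(u)=K$. By Theorem~\ref{props},
\begin{equation}\label{value}
\Phi_\delta(\delta)=h(\omega)\quad\text{if }v_*\ge\omega,\qquad\qquad\Phi_\delta(\delta)=L_{v_*}(\delta)\quad\text{if }v_*\le\omega.
\end{equation}

\subsection{Powers}

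Let $h(t)=t^p$, $p\ge1$. Then $h'+h'''=pt^{p-3}\big(t^2+(p-1)(p-2)\big)$, so $h$ is admissible. Inequality~\eqref{general} gives \eqref{Lpineq} with $C(p,K)^p=\Phi_\delta(\delta)$, that is,
$$
C(p,K)^p=\max_{0\le v\le\omega}\bigg[v^p+\frac{\cos v-\cos\omega}{\sin\omega\,\sin(v+\omega)}\int_0^\infty\big((v+s\tan\omega)^p-v^p\big)e^{-s}\,ds\bigg].
$$
The optimizer $\vf$ is odd. Hence the convex function $c\mapsto\av{|\vf-c|^p}I$ is even, and its minimum is at $c=0$. So the constant is attained, and Theorem~\ref{Lp} is proved. We now locate $v_*$ in order to verify Remark~\ref{explicit}.

For $p\ge2$ we have $q>0$ and $N(0+)=0$, whence $v_*=0$. Since $m(0)=\Gamma(p+1)\alpha^p$ and $\sin\omega=\alpha/K$, we get
$$
\Phi_\delta(\rho)=\kappa(0)(1-\rho)=\Gamma(p+1)K^2\alpha^{p-2}(1-\rho).
$$
This proves~\eqref{excess} and its sharpness. Taking $\rho=1/K$, we obtain the stated value of $C(p,K)$.

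For $p=1$ we have $m(v)=v+\alpha$ and $N(v)=-\cos(v+\omega)$. Thus $v_*=\frac\pi2-\omega=\arcsin\frac1K$ and $\kappa_*=K$. The condition $v_*\ge\omega$ means that $K\le\sqrt2$. The two formulas for $C(1,K)$ follow from \eqref{value} and~\eqref{Lstar}.

For $1<p<2$, formula~\eqref{N} shows that $N<0$ near zero, so $v_*>0$. The maximum defining $C(p,K)$ is attained at $\min(v_*,\omega)$, where $v_*$ is the largest root in $(0,\pi-\omega)$ of the equation
$$
(p-1)\sin(v+\omega)\int_0^\infty(v+\alpha s)^{p-2}e^{-s}ds=\cos(v+\omega)\int_0^\infty(v+\alpha s)^{p-1}e^{-s}ds.
$$

\subsection{Exponentials}

Let $h(t)=e^{bt}$ with $0<b<1/\alpha$, so that $\omega<\beta<\frac\pi2$. Then $m(v)=e^{bv}/(1-b\alpha)$, and $N$ has the sign of $\cot\beta-\cot(v+\omega)$. Hence $v_*=\beta-\omega$. By \eqref{atstar} and~\eqref{Lstar},
$$
L_{v_*}(\delta)=m(v_*)\Big(1+b^2-\frac b{\sin\beta}\Big)=\frac{m(v_*)}{1+\cos\beta}.
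$$
Now \eqref{general} and~\eqref{value} give \eqref{Expineq} and its sharpness. For the function~\eqref{opt} with $v=0$ and $\rho=\delta$, the function $e^{|\vf|/\alpha}$ is not integrable. Theorem~\ref{Exp} is proved.

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{lifting}}

If $K=1$, then $u$ and $\theta$ are constant. Let $K>1$. The upper bound in~\eqref{mainineq} is the case $p=2$ above.

For the lower bound we may assume that $\eps=\|\theta\|_{\BMO}\in(0,\frac\pi2)$. For all real $t$,
$$
\cos t\ge\cos\eps-\frac{\sin\eps}{2\eps}(t^2-\eps^2).
$$
Indeed, the difference of the two sides is even and vanishes at $t=\eps$, and for $t>0$ its derivative $t\big(\frac{\sin\eps}\eps-\frac{\sin t}t\big)$ has the sign of $t-\eps$. Therefore,
$$
|\av uJ|\ge\av{\cos(\theta-\av\theta J)}J\ge\cos\eps,
$$
that is, $\eps\ge\arccos\frac1K$. Equality holds for $\theta(t)=\omega\sign t$, which is~\eqref{opt} with $\rho=\delta$ and $v=\omega$. Theorem~\ref{main} is proved.

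If $\|u\|_{\BMO}\le\frac45$, then $K\le\frac53$ and $\|\theta\|_{\BMO}^2\le\frac{20}9<\frac{\pi^2}4$. Let $\vf=\theta+2\pi\nu$, where $\nu$ is integer-valued and not constant. For some $j$ both the set $E=\{\nu\le j\}$ and its complement have positive measure. By the density theorem and continuity, there is an interval $J$ with $|E\cap J|=\frac12|J|$. Then $\av{|\nu-c|^2}J\ge\frac14$ for every $c$. Consequently, $\|\vf\|_{\BMO}\ge\pi-\|\theta\|_{\BMO}>\|\theta\|_{\BMO}$, which proves Corollary~\ref{lifting}.

\section{The circle and the line: proof of Theorem~\ref{circle}}\label{circlesec}

The inequalities follow by restriction to intervals. For sharpness it suffices to construct periodic examples. We do this for three averaging kernels at once, so that the same examples will serve in Section~\ref{multisec}.

Let $k$ be the characteristic function of $[0,1]$, or the one-dimensional Poisson or heat kernel at time one. For a $1$-periodic unimodular function $u$ put
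$$
U(x,t)=\int_\R u(x+ts)k(s)\,ds,\qquad x\in\R,\ t>0.
$$
Then $U(x,t)\to u(x)$ as $t\to0$ at Lebesgue points, and $U(x,t)\to\int_0^1u$ uniformly in $x$ as $t\to\infty$. Suppose that $\inf|U|>\delta$, and choose a continuous argument $\Theta$ of $U$. As in Subsection~\ref{canon}, there are limits
$$
\theta(x)=\lim_{t\to0}\Theta(x,t),\qquad\zeta(u)=\lim_{t\to\infty}\big(|U(x,t)|,\Theta(x,t)\big).
$$
The second limit is uniform in $x$, so $\Theta$ and $\theta$ are periodic. For the first kernel, $\theta$ is the canonical argument.

Let $\mathcal A$ be the class of such functions $u$, taken together with $\Theta$, for which $\theta$ has finitely many values. Denote by $\mu(u)$ the distribution of $\theta$ on $[0,1]$. The constant $e^{iv}$ with $\Theta\equiv v$ belongs to $\mathcal A$, and for it $\zeta(u)=(1,v)$.

\begin{Le}\label{glue}
Let $u_0,u_1\in\mathcal A$ and $0\le\lambda\le1$. Suppose that $\zeta(u_0)$ and $\zeta(u_1)$ are the endpoints of a segment $\ell\subset\{\rho>\delta\}$. Then there exists $u\in\mathcal A$ such that $\mu(u)=(1-\lambda)\mu(u_0)+\lambda\mu(u_1)$, and $\zeta(u)$ is the point of $\ell$ with the same barycentric coordinates.
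\end{Le}

The proof is given in Appendix~\ref{app}. It adapts the homogenization procedure of Stolyarov and Zatitskiy~\cite{SZ1}, who credit the idea to Nazarov.

\begin{Prop}\label{periodic}
For admissible $h$ and $\eps>0$ there exists $u\in\mathcal A$ such that $\zeta(u)$ lies on the axis $\psi=0$, the measure $\mu(u)$ is symmetric, and $\int_0^1h(|\theta|)>\Phi_\delta(\delta)-\eps$.
\end{Prop}

\begin{proof}
Choose $\delta_1>\delta$ with $\Phi_{\delta_1}(\delta_1)>\Phi_\delta(\delta)-\frac\eps2$. In this proof $\omega$, $\alpha$, $m$, $W$, and $S$ refer to $\delta_1$. Let $v$ be the maximizer in~\eqref{Phi} for $\rho=\delta_1$, and let $a$ be given by~\eqref{a}.

For small $s>0$, continue the segment from $W(v+s)$ to $W(v)$ beyond $W(v)$ until it meets the boundary $\rho=1$ at a point $(1,v+s')$. The resulting segment lies in the set $\rho\ge\delta_1\cos\frac s2>\delta$. Comparing lengths, we find
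$$
W(v)=(1-r)e^{i(v+s')}+rW(v+s),\qquad s'=o(1),\quad r=1-\frac s\alpha+o(s),\qquad s\to0.
$$
By rotation, the same holds with $v+js$ in place of $v$.

The point $W(v+ns)$ is the midpoint of the segment with endpoints $(1,v+ns)$ and $(1,v+ns+2\omega)$. By Lemma~\ref{glue}, it equals $\zeta(w)$ for some $w\in\mathcal A$. Applying the lemma $n$ more times, we obtain $w\in\mathcal A$ with $\zeta(w)=W(v)$ and
$$
\int h(|t|)\,d\mu(w)(t)\ge\sum_{j=0}^{n-1}(1-r)r^j\,h(|v+s'+js|).
$$
These are Riemann sums for the integral in~\eqref{mk}. Taking $s$ small and then $n$ large, we make the right-hand side greater than $m(v)-\frac\eps2$.

Next, glue the constant $e^{iv}$ and $w$ along $S(v)$ with weights $1-a$ and $a$. We get $u_+\in\mathcal A$ with
$$
\int h(|t|)\,d\mu(u_+)(t)>\Phi_{\delta_1}(\delta_1)-\frac\eps2.
$$
At the point $\zeta(u_+)$ we have $0\le\psi\le v+\omega<\pi$, and $\Re z=\delta_1$ by~\eqref{realpart}. Hence $0\le\psi<\frac\pi2$. This point is therefore joined to its mirror image by a segment in $\{\rho\ge\delta_1\}$ with midpoint $(\delta_1,0)$. It remains to glue, with equal weights, $u_+$ and its complex conjugate, the latter taken with the opposite argument.
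\end{proof}

Let $u$ be given by Proposition~\ref{periodic}, and let $t\to\infty$. Then $\Theta(x,t)\to0$, and the distribution of $s\mapsto\theta(x+ts)$ with respect to $k(s)\,ds$ tends to $\mu(u)$. All these measures are supported on one finite set. Therefore,
\begin{equation}\label{sharp1}
\int_\R h\big(|\theta(x+ts)-\Theta(x,t)|\big)k(s)\,ds\to\int_0^1h(|\theta|).
\end{equation}
Since $\mu(u)$ is symmetric, we also have
\begin{equation}\label{sharp2}
\inf_c\int_\R|\theta(x+ts)-c|^pk(s)\,ds\to\int_0^1|\theta|^p,\qquad p\ge1.
\end{equation}
For the first kernel, these relations with $h(t)=e^{bt}$ and $h(t)=t^p$ prove Theorem~\ref{circle}.

\section{The multidimensional case}\label{multisec}

We prove Theorem~\ref{multi}. The passage from a locally concave function to a dimension-free estimate follows the idea of Slavin and Zatitskii~\cite{SlZ}.

Let $U(y,t)=(k_t*u)(y)$ and $|U|\ge\delta$. Fix a point $(y_0,t_0)$. After a rotation we have $\Theta(y_0,t_0)=0$. We may assume that $u$ is not constant, and then $|U|<1$. For $\delta'<\delta$ close to $\delta$ put
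$$
V=B_{\delta'}(|U|,\Theta).
$$
Near each point with $\delta'<\rho<1$, the function $B_{\delta'}$ is an infimum of affine functions of $z$. So the continuous function $V$ is locally an infimum of harmonic functions in the Poisson case, and of solutions of the heat equation in the other case. It is therefore superharmonic or supercaloric, respectively.

Let $0<s<t_0$, and let $f$ be a compactly supported continuous function with $0\le f\le V(\cdot,s)$. The function $(k_{t-s}*f)(y)$ vanishes at infinity in the half-space $t>s$, while $V\ge0$. The minimum principle gives $V(y_0,t_0)\ge(k_{t_0-s}*f)(y_0)$. Let $f$ increase to $V(\cdot,s)$, and then let $s\to0$. Since $V(y,s)\to h(|\theta(y)|)$ almost everywhere, Fatou's lemma yields
$$
\big(k_{t_0}*h(|\theta|)\big)(y_0)\le V(y_0,t_0)=\Phi_{\delta'}\big(|U(y_0,t_0)|\big).
$$
As $\delta'\to\delta$, this becomes the analogue of~\eqref{general}. The required bounds follow as in Section~\ref{const}.

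For sharpness, regard the function from Proposition~\ref{periodic} as a function of the first coordinate in $\R^n$. Its Poisson extension is the function $U(y_1,t)$ of Section~\ref{circlesec}, and its heat extension is $U(y_1,\sqrt t\,)$, each with the corresponding kernel $k$. Relations \eqref{sharp1} and~\eqref{sharp2} complete the proof. \qed

\appendix
\section{Gluing of periodic functions}\label{app}

Here we prove Lemma~\ref{glue}. We may assume that $0<\lambda<1$. The objects attached to $u_j$ carry the index $j$, and $z_j=\int_0^1u_j$.

\paragraph{Construction.} Let $I_0=(0,1-\lambda)$ and $I_1=(1-\lambda,1)$. Denote by $d(x)$ the distance from $x$ to $\{0,1-\lambda\}+\Z$. Take a large $M$. On $I_j=(a,b)$ consider the function $M\log\frac{x-a}{b-x}$. The points where it takes integer values cut $I_j$ into \emph{cells}. Let $\phi$ be the function that agrees with it at these points and is linear on each cell. Then
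\begin{equation}\label{phi}
\phi'(x)=\big(1+O(M^{-1})\big)M\sigma(x),\qquad\sigma(x)=\frac1{x-a}+\frac1{b-x}\ge\frac1{d(x)}.
\end{equation}
Put $u=u_j\circ\phi$ and $\tilde u=z_j$ on $I_j$, and extend $u$, $\tilde u$, $\phi$, and $\sigma$ periodically. Each cell carries exactly one period of $u_j$. Let $U$ and $\tilde U$ be the extensions of $u$ and $\tilde u$. The values of $\tilde U$ lie in $[z_0,z_1]$.

Fix $0<\eps<\delta/10$ such that $|U_0|$, $|U_1|$, and $\rho|_\ell$ all exceed $\delta+2\eps$. We approximate $U$ separately in two regions, which depend on a small parameter $\varkappa>0$.

\paragraph{The region $t\le\varkappa d(x)$.} Let $x\in I_j+\Z$ and $\tau=Mt\sigma(x)$. Fix a large $R$ and assume that $\varkappa R\le\frac12$. By~\eqref{phi}, for $|s|\le R$ we can write
$$
\phi(x+ts)=\phi(x)+\tau\chi(s),\qquad\chi(0)=0,\quad\chi'=1+O(\varkappa R+M^{-1}).
$$
Substitute $\chi(s)$ for $s$ in the integral defining $U_j(\phi(x),\tau)$. If $\chi'\ge\frac12$, this gives
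$$
|U(x,t)-U_j(\phi(x),\tau)|\le\int_{-R}^R\big|k(s)-k(\chi(s))\chi'(s)\big|\,ds+2\int_{|s|>R/2}k(s)\,ds.
$$
The kernel is bounded and continuous almost everywhere. We can therefore choose $R$, and then $\varkappa$, so that for all large $M$
\begin{equation}\label{reg1}
|U(x,t)-U_j(\phi(x),\tau)|<\eps,\qquad t\le\varkappa d(x).
\end{equation}
We also require that $\int_{|s|\ge1/\varkappa}k<\frac\eps2$. Then $|\tilde U(x,t)-z_j|<\eps$ in this region.

\paragraph{The region $t\ge\varkappa d(x)$.} The function $u-\tilde u$ has zero mean on each cell. By~\eqref{phi}, the cell containing $y$ has length $O(d(y)/M)$. Hence $\int_0^y(u-\tilde u)=O(d(y)/M)$. For fixed $s_1<s_2$ it follows that
$$
\int_{s_1}^{s_2}(u-\tilde u)(x+ts)\,ds=O\Big(\frac{\varkappa^{-1}+|s_1|+|s_2|}M\Big)
$$
uniformly in this region. Approximating $k$ by step functions in $L^1$, we get for large $M$
\begin{equation}\label{reg2}
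|U(x,t)-\tilde U(x,t)|<\eps,\qquad t\ge\varkappa d(x).
\end{equation}
Estimates \eqref{reg1} and~\eqref{reg2} imply that $\inf|U|\ge\delta+\eps$.

\paragraph{The branch of the argument.} We measure distances on the cover in the lifted Euclidean metric. In the first region, lift $U(x,t)$ to the unique point within $\eps$ of $(|U_j|,\Theta_j)(\phi(x),\tau)$. In the second region, lift it to the unique point within $\eps$ of the point of $\ell$ lying over $\tilde U(x,t)$. Both lifts are continuous.

On the common boundary $t=\varkappa d(x)$ we have $\tau\ge\varkappa M$. So for large $M$ the first lift is within $2\eps$ of $\zeta(u_j)$. The same is true for the second lift, because $|\tilde U-z_j|<\eps$ there. Hence the two lifts coincide on the common boundary, and together they define a continuous argument $\Theta$ of $U$.

Letting $t\to0$, we see that $\theta=\theta_j\circ\phi$ almost everywhere on $I_j$. Thus $u\in\mathcal A$ and $\mu(u)=(1-\lambda)\mu(u_0)+\lambda\mu(u_1)$. As $t\to\infty$, both $U$ and $\tilde U$ tend to $(1-\lambda)z_0+\lambda z_1$, so $\zeta(u)$ is the point of $\ell$ over this number. \qed

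\end{document}
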